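# A short proof of the Böttcher–Kohayakawa–Procacci theorems on properly coloured and rainbow spanning subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böttcher, Kohayakawa and Procacci proved that every suitably bounded edge-colouring of $K_n$ contains a properly coloured, or rainbow, copy of any $n$-vertex graph of small maximum degree. We give a short, self-contained proof of both of their theorems. It uses a swap, the union bound, the AM–GM inequality and one extremal choice. We recover their theorem on properly coloured copies with its exact constant. In the rainbow theorem we improve $n/(51\Delta^2)$ to $n/(20.4\Delta^2)$.

## 1. Introduction

An edge-colouring of $K_n$ is *$k$-bounded* if each colour appears on at most $k$ edges. It is *locally $k$-bounded* if each colour appears on at most $k$ edges at each vertex. A subgraph is *properly coloured* if intersecting edges have different colours, and *rainbow* if all its edges have different colours. A *cherry* is a path with two edges.

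**Theorem 1.** *Let $G$ be a graph on $n$ vertices.*

**(a)** *Suppose that $G$ has at most $pn$ cherries, that each vertex lies in at most $q$ cherries, and that*
$$3(q+3p)\,k\le (5/6)^5\,(n-2).$$
*Then every locally $k$-bounded colouring of $K_n$ contains a properly coloured copy of $G$.*

**(b)** *Suppose that $G$ has maximum degree $\Delta\ge1$ and that*
$$8\Delta^2k\le (7/8)^7\,n .$$
*Then every $k$-bounded colouring of $K_n$ contains a rainbow copy of $G$.*

If $G$ has maximum degree $\Delta\ge 1$, we may take $p=\Delta^2/2$ and $q=3\Delta^2/2$, so (a) applies whenever $k\le (n-2)/(22.4\Delta^2)$. Since $8^8/7^7<20.4$, part (b) applies whenever $k\le n/(20.4\Delta^2)$.

### Previous work

The two main theorems of Böttcher, Kohayakawa and Procacci [5] are part (a), and part (b) under the stronger hypothesis $k\le n/(51\Delta^2)$. They remark that $51$ can be replaced by $42$ when $n\ge100$. The first theorem improved a result of Alon, Jiang, Miller and Pritikin [1], and the second proved a conjecture of Frieze and Krivelevich [8].

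Sudakov and Volec [14] showed that the order $n/\Delta^2$ is optimal in both problems. Ehard, Glock and Joos [6] obtained an asymptotically optimal rainbow bound under an additional local boundedness assumption. I know of no improvement to the constants of [5] in full generality.

The proof in [5] has three components.

1. The cluster-expansion local lemma of Bissacot, Fernández, Procacci and Scoppola [4]. Harvey and Vondrák [9] later gave a shorter proof of it, by an induction that compares probabilities with ratios of independence polynomials.
2. The theorem of Lu and Székely [12] on negative dependency graphs for random injections.
3. A covering of the neighbourhoods in the dependency graph by cliques, whose sizes are then estimated. In the rainbow case this involves two types of events with separate weights, four counts, and a numerical verification for $n\ge77$.

The later extensions in [10, 14] follow the same scheme with the ordinary asymmetric lopsided local lemma. They have larger constants, for example $48$ and $110$ in the multipartite analogues in [10].

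### What is new

The proof below quotes no local lemma and uses no dependency graph or independence polynomial. There are two simplifications.

- Components 1 and 2 are replaced by a direct argument (Lemma 2). We choose a set of vertices that maximises a weighted probability of containing no conflict, and check that adding any vertex gives another maximiser.
- Component 3 is replaced by a bound on the expected number of conflicts at a vertex. Intersecting and disjoint pairs of edges are handled in a single estimate. This removes the case analysis, and it is also the source of the better constant in (b).

The statement of Lemma 2 could be deduced from [4] and [12], so the contribution there is the short proof. Its ingredients have the following sources. The swap goes back to Erdős and Spencer [7] and also underlies [12]. Adding vertices one at a time, instead of bad events, is an idea found in the clique local lemma [11], the Local Cut Lemma [3], and the counting arguments of Rosenfeld [13] and of Wanless and Wood [15]. The extremal choice, which replaces the inductions in those papers, resembles the usual way of passing to a spread subfamily, as in [2].

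## 2. Avoiding forbidden matchings

Let $A$ and $B$ be disjoint sets of size $n$, and let $V=A\cup B$. A *matching* is a set $F$ of disjoint pairs $xy$ with $x\in A$ and $y\in B$. We write $V(F)$ for the set of vertices it covers. Let $M$ be a uniformly random perfect matching.

Suppose that some non-empty matchings are declared *forbidden*. The *load* of $v\in V$ is the expected number of forbidden matchings that cover $v$ and are contained in $M$:
$$\ell(v)=\sum_{F\text{ forbidden},\ v\in V(F)}\Pr(F\subseteq M).$$

**Lemma 2.** *Let $s\ge2$ be an integer. Suppose that each forbidden matching covers at most $s$ vertices, and that the loads of these vertices sum to at most $(1-1/s)^{s-1}$. Then some perfect matching contains no forbidden matching.*

**Proof.** Call a perfect matching *clean on* $U\subseteq V$ if it contains no forbidden $F$ with $V(F)\subseteq U$. Let $P(U)$ be the probability that $M$ is clean on $U$. We have $P(\emptyset)=1$, and we must show that $P(V)>0$.

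*The swap.* For every matching $F$ and every $U\subseteq V$,
$$\Pr(M\text{ is clean on }U\mid F\subseteq M)\le P\big(U\setminus V(F)\big).\tag{1}$$
To see this, insert the pairs of $F$ into $M$ one at a time. To insert $xy$, do nothing if it is already present, and otherwise replace the pairs $xy'$, $x'y$ by $xy$, $x'y'$. Each perfect matching containing $xy$ arises in this way from exactly $n$ perfect matchings: itself, and one for each of its other pairs $x'y'$. So after each insertion the matching on the remaining vertices is again uniform. Hence the final matching $M'$ is uniform among the perfect matchings containing $F$.

Only pairs meeting $V(F)$ were removed from $M$. So if $M'$ is clean on $U$, then $M$ is clean on $U\setminus V(F)$. This proves (1).

*The weights.* Put
$$\mu=(1-1/s)^{-s},\qquad w(v)=1+\mu\,\ell(v),\qquad w(U)=\prod_{v\in U}w(v).$$
For forbidden $F$, apply the AM–GM inequality to the factors of $w(V(F))$, padded with ones to make $s$ factors. This gives
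$$w(V(F))\le\Big(1+\frac{\mu}{s}\Big(1-\frac1s\Big)^{s-1}\Big)^{s}=\Big(1+\frac1{s-1}\Big)^{s}=\mu.\tag{2}$$

*The extremal choice.* Among the sets $U\subseteq V$ that maximise $w(U)P(U)$, choose a largest one. Suppose that there is a vertex $v\notin U$. For each forbidden $F$ covering $v$, maximality and (2) give
$$P\big(U\setminus V(F)\big)\le w\big(U\cap V(F)\big)\,P(U)\le\frac{\mu}{w(v)}\,P(U).\tag{3}$$
The second inequality uses that $v\in V(F)\setminus U$ and that all weights are at least $1$.

If $M$ is clean on $U$ but not on $U\cup\{v\}$, then it contains a forbidden matching covering $v$. By the union bound, (1) and (3),
$$P(U\cup\{v\})\ \ge\ P(U)-\ell(v)\,\frac{\mu}{w(v)}\,P(U)\ =\ \frac{P(U)}{w(v)}.$$
Thus $U\cup\{v\}$ is a larger maximiser, a contradiction. Therefore $U=V$, and
$$w(V)P(V)\ge w(\emptyset)P(\emptyset)=1. \qquad\blacksquare$$

## 3. Proof of Theorem 1

Both parts are trivial if $n\le2$, so assume $n\ge3$. Fix a colouring as in the statement; its existence forces $k\ge1$.

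Take $A=V(G)$ and $B=V(K_n)$, regarded as disjoint sets. Matchings are then partial injections from $V(G)$ to $V(K_n)$. In particular $M$ is a random embedding of $G$, and each edge $e$ of $G$ receives the colour of its image $M(e)$.

### (a) Properly coloured copies

Forbid every injection of the three vertices of a cherry of $G$ that makes this cherry monochromatic. Put $t=k/(n-2)$.

Given the image of any one of its vertices, a cherry is monochromatic with probability at most $t$. Indeed, reveal the image of a neighbour of that vertex in the cherry. This fixes the image of the centre and the colour of one edge. The remaining vertex has $n-2$ equally likely images, and at most $k$ of them repeat that colour at the centre.

A vertex $x\in A$ lies in at most $q$ cherries, so $\ell(x)\le qt$. For $y\in B$, there are at most $3pn$ ways to choose a cherry and one of its vertices, and the chosen vertex is mapped to $y$ with probability $1/n$. So $\ell(y)\le3pt$.

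A forbidden matching covers three vertices of $A$ and three of $B$. Their loads sum to at most
$$3(q+3p)\,t\le(5/6)^5.$$
Lemma 2 with $s=6$ gives an embedding with no monochromatic cherry, that is, a properly coloured copy of $G$. $\blacksquare$

### (b) Rainbow copies

For any two distinct edges $e,f$ of $G$, forbid every injection of $e\cup f$ that gives them the same colour. The hypothesis implies $n>3k\ge3$.

Fix an edge $e$ of $G$ and condition on the images of its ends. At most $k-1$ other edges of $K_n$ have the colour of $M(e)$. Let $yz$ be one of them, labelled so that $z\notin M(e)$. Reveal $M^{-1}(y)$ if it is not yet known. Then $M^{-1}(z)$ is uniform on a set of at least $n-3$ vertices, of which at most $\Delta$ are adjacent to $M^{-1}(y)$ in $G$. So $yz$ is the image of an edge of $G$ with probability at most $\Delta/(n-3)$. Hence, whatever the images of the ends of $e$, the expected number of edges $f\ne e$ of $G$ with the same colour as $e$ is at most
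$$\frac{(k-1)\Delta}{n-3}\le\frac{k\Delta}{n}.$$

Now let $v\in V$. Every forbidden matching in $M$ that covers $v$ comes from such a pair $e,f$ with $v\in e\cup M(e)$. For every outcome of $M$, at most $\Delta$ edges $e$ satisfy $v\in e\cup M(e)$. Therefore
$$\ell(v)\le\frac{k\Delta}{n}\sum_{e\in E(G)}\Pr\big(v\in e\cup M(e)\big)\le\frac{k\Delta^2}{n}.$$

A forbidden matching covers at most eight vertices, and their loads sum to at most $8k\Delta^2/n\le(7/8)^7$. Lemma 2 with $s=8$ gives a rainbow copy of $G$. $\blacksquare$

**Remark.** The proof also counts embeddings. In both parts the average load over $V$ is at most $\frac1s(1-1/s)^{s-1}$, so AM–GM gives $P(V)\ge1/w(V)\ge(1-1/s)^{2n}$. Thus there are at least $(5/6)^{2n}\,n!$ properly coloured embeddings in (a), and at least $(7/8)^{2n}\,n!$ rainbow embeddings in (b).
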